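\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\heat}{\bigl(\tfrac{d}{dt}-\Delta\bigr)}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Sharp Curvature Decay of Graphical MCF]
{Sharp Curvature Decay of Graphical Mean Curvature Flow in All Dimensions and Codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the mean curvature and the second fundamental form along the mean curvature flow of an area decreasing map between flat manifolds of any dimensions. The bounds have the optimal order in the initial data. The flow converges to a totally geodesic graph whenever the $2$-dilation is at most one. No larger bound on the $2$-dilation suffices, even for two-dimensional tori.
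\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_1$ be a compact flat manifold of dimension $n\ge2$ and $\Sigma_2$ a complete flat manifold of dimension $m\ge1$. Given a smooth map $f:\Sigma_1\to\Sigma_2$, we write $\Sigma_t$ for the mean curvature flow of its graph in $\Sigma_1\times\Sigma_2$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the singular values of $df$. The map is {\it area non-increasing} if its $2$-dilation $\lambda_1\lambda_2$ is at most $1$. It is {\it area decreasing} if the number
\[
\alpha=\alpha(f)=\inf\frac{2(1-\lambda_1^2\lambda_2^2)}{(1+\lambda_1^2)(1+\lambda_2^2)}
\]
is positive.

When $m=1$ we have $2/\alpha=1+\sup|df|^2$, and the estimate of Ecker and Huisken \cite{eh} can be written as $t|A|^2\le2/\alpha$, see \cite[\S2]{stw}. In higher codimensions, Tsui and Wang \cite{tw} showed that an area decreasing map remains so and that its flow exists for all time. A decay estimate was then found by Smoczyk, Tsui and Wang.

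\medskip
{\bf Theorem }{\rm(\cite{stw}, 2014).} {\it If $n=m=2$ and $\alpha>0$, then $t|H|^2\le2/\alpha$, and $\Sigma_t$ converges smoothly to a totally geodesic surface. If the graph is also Lagrangian in $T^2\times T^2$, then $t|A|^2\le C_\alpha$.}
\medskip

Their proof gives a constant $C_\alpha$ of order $\alpha^{-5}$. Savas-Halilaj and Smoczyk \cite{ss1} extended the convergence to area non-increasing maps between surfaces, and Lubbe \cite{lu} obtained decay estimates for maps $\R^2\to\R^2$. For $m=2$ and arbitrary $n$, mean curvature estimates and convergence theorems are proved in \cite{ass,ss2}. In arbitrary codimension, we mention the monotone quantity of Tsai, Tsui and Wang \cite{ttw}, the rigidity theorems of Lee, Tam and Wan \cite{ltw}, and the gradient estimate of Wan \cite{wan}. We know of no estimate of optimal order in $\alpha$ for $|H|$ when $m\ge3$, or for $|A|$ when $m\ge2$.

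We first state the convergence theorem. It needs neither a restriction on the dimensions nor a strict inequality.

\begin{thm}\label{thm1}
Suppose $f$ is area non-increasing. Then $\Sigma_t$ exists for all time and is the graph of an area non-increasing map $f_t$. The maps $f_t$ converge exponentially fast in $C^\infty$ to a totally geodesic map, and $t|A|^2\le C(n,m,\sup|df|)$.
\end{thm}

Our main result is the following.

\begin{thm}\label{thm2}
Suppose $\alpha>0$. Then at every point of $\Sigma_t$,
\begin{equation}\label{mainH}
(1+\lambda_1^2)\Bigl(1+\frac2n\,t|H|^2\Bigr)\le\frac2\alpha .
\end{equation}
Moreover,
\begin{equation}\label{mainA}
t|H|^2\le\frac n2\Bigl(\frac2\alpha-1\Bigr),\qquad
t|A|^2\le C(n,m)\Bigl(\frac2\alpha-1\Bigr).
\end{equation}
For all $n\ge2$, $m\ge1$ and $\alpha_0\in(0,2)$, the supremum of $t|H|^2$ over flows with $\alpha\ge\alpha_0$ is at least $\frac{n-1}2(\frac2{\alpha_0}-1)$.
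\end{thm}

Thus the first bound in \eqref{mainA} is within a factor $n/(n-1)$ of the best one for every $\alpha$. Since $|H|^2\le n|A|^2$, the second is optimal up to the value of $C(n,m)$. The estimates pass to entire graphs, with no assumption on the initial curvature.

\begin{cor}\label{cor1}
Every smooth, Lipschitz, area non-increasing map $\R^n\to\R^m$ is the initial value of a graphical mean curvature flow which is smooth for all $t>0$ and satisfies the curvature bound of Theorem \ref{thm1}. If $\alpha>0$, it also satisfies \eqref{mainH} and \eqref{mainA}.
\end{cor}

Finally, Theorem \ref{thm1} covers the whole range of admissible $2$-dilations.

\begin{thm}\label{thm3}
For every $\Lambda>1$ there is a diffeomorphism between flat two-dimensional tori, with $1\le\lambda_1\lambda_2\le\Lambda$, whose graph ceases to be a graph over the domain in finite time.
\end{thm}

Taking products with flat tori gives such examples, as maps, for all $n,m\ge2$.

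\begin{rem}
We do not determine the exact best constant for $t|H|^2$. When $\alpha=0$, we also do not know how the constant in Theorem \ref{thm1} grows with $\sup|df|$.
\end{rem}

Theorem \ref{thm1} is obtained by combining known techniques, collected in \S2. For \eqref{mainH} we use the parallel tensor $S$ of \cite{tw}. In place of a scalar function of $S$, we apply the maximum principle to a tensor on the normal bundle which contains $tH\otimes H$. For $|A|$, the normal curvature obstructs the argument of \cite{eh}, as pointed out in \cite{stw}. We show in \S3 that it can be absorbed where the slope is large. The region of bounded slope is handled by a Bernstein type theorem in \S4, which builds on the work of Ding, Jost and Xin \cite{djx}. The theorems are proved in \S5.

\section{Estimates for the volume element}

After multiplying $\Sigma_2$ by a Euclidean factor we may assume $m\ge n$, and we put $\lambda_p=0$ for $p>n$. In \S\S2--4, $C$ and $c$ denote positive constants which depend only on $n$ and $m$, unless the context indicates otherwise. On the universal cover, with coordinates $(x,y)\in\R^n\times\R^m$, the flow is
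\begin{equation}\label{pde}
\partial_tf=g^{ij}D_iD_jf,\qquad g=I+Df^TDf .
\end{equation}
Choose orthonormal bases with $df(a_i)=\lambda_ia_{n+i}$, and set
\[
e_i=\frac{a_i+\lambda_ia_{n+i}}{\sqrt{1+\lambda_i^2}},\qquad
\nu_p=\frac{a_{n+p}-\lambda_pa_p}{\sqrt{1+\lambda_p^2}},\qquad
h_{pij}=\langle A(e_i,e_j),\nu_p\rangle .
\]
We denote the shape operators by $A^\xi$ and put $|R^\perp|^2=\sum_{p,q}|[A^{\nu_p},A^{\nu_q}]|^2$.

Let $v=\prod_i\sqrt{1+\lambda_i^2}$. Wang's equation for $1/v$ in \cite{wa} gives
\begin{equation}\label{logv}
\nabla_k\ln v=\sum_i\lambda_ih_{iik},\qquad
\heat\ln v=-|A|^2-\sum_{i,j,k}\lambda_i\lambda_jh_{ijk}h_{jik}.
\end{equation}
For an area non-increasing map, $1+\lambda_1^2\le v^2\le2^{n-1}(1+\lambda_1^2)$. The elliptic version of the next lemma is known, see \cite{djx}.

\begin{lem}\label{lemv}
Where $\lambda_1\lambda_2\le1$, we have $\heat\ln v\le-\frac14|A|^2$, and
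\begin{equation}\label{logvE}
\heat\ln v=-|A|^2-|\nabla\ln v|^2+E,\qquad |E|\le C|R^\perp| .
\end{equation}
\end{lem}

\begin{proof}
Equation \eqref{logvE} holds with $E=\sum_{i\ne j}\lambda_i\lambda_j[A^{\nu_i},A^{\nu_j}]_{ij}$.

For the inequality, drop the terms with $i=j$ from the sum in \eqref{logv}. For $i\ne j$, the components $a=h_{iij}$ and $b=h_{jii}$ contribute $2a^2+b^2$ to $|A|^2$. They contribute at least $-2|ab|\ge-(2a^2+b^2)/\sqrt2$ to the sum.

For distinct $i,j,k$, the components $a=h_{ijk}$, $b=h_{jik}$, $d=h_{kij}$ contribute $2(a^2+b^2+d^2)$ to $|A|^2$. One of their three products, say $bd$, is nonnegative. So they contribute at least $-2|a|(|b|+|d|)\ge-\sqrt2(a^2+b^2+d^2)$ to the sum. Since $1-1/\sqrt2>1/4$, the lemma follows.
\end{proof}

The next proof is a variant of the blow-up argument in \cite{wa}.

\begin{pro}\label{soft}
If the maps $f_t$, $0\le t\le T$, are area non-increasing and $v\le v_0$ initially, then $v\le v_0$ and $t|A|^2\le C(n,m,v_0)$ on $[0,T]$.
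\end{pro}

\begin{proof}
The bound for $v$ follows from Lemma \ref{lemv}. Suppose $\max t|A|^2\to\infty$ along a sequence of such flows. Lift them to Euclidean space and rescale at the maximum points. By the standard derivative estimates, a subsequence converges to a flow of entire area non-increasing graphs on $(-\infty,0]$, with $v\le v_0$ and $|A|^2\le2$. At time $0$ it passes through the origin, where $|A|=1$.

Let $\rho$ be the backward heat kernel centered at that point. By Huisken's monotonicity formula \cite{hu,eh}, $\Theta(t)=\int\rho\,d\mu_t$ is non-increasing and at least $1$. The same formula with the bounded weight $\ln v$, together with Lemma \ref{lemv}, gives
\[
\int_{-\infty}^{-1}\int|A|^2\rho\,d\mu_t\,dt<\infty .
\]
Choose $t_j\to-\infty$ with $|t_j|\int|A|^2\rho\,d\mu_{t_j}\to0$. The submanifolds $|t_j|^{-1/2}\Sigma_{t_j}$ are uniformly Lipschitz graphs whose second derivatives tend to $0$ in $L^2_{loc}$. They do not escape to infinity, because $\Theta\ge1$. A subsequence therefore converges in $W^{1,2}_{loc}$ to a plane, and $\lim\Theta(t_j)\le1$.

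Hence $\Theta\equiv1$ and $\Sigma_t=\sqrt{-t}\,\Sigma_{-1}$. Since $|A|$ stays bounded as $t\to0$, the flow is flat. This is a contradiction.
\end{proof}

\section{Estimates in the normal bundle}

Following \cite{tw}, let $S=dx^2-dy^2$. Put
\[
S_p=\frac{1-\lambda_p^2}{1+\lambda_p^2},\qquad T_p=\frac{2\lambda_p}{1+\lambda_p^2}=\sqrt{1-S_p^2},
\]
so that $\alpha=\inf(S_1+S_2)$. Then
\[
S(e_i,e_j)=S_i\delta_{ij},\qquad S(e_i,\nu_p)=-T_i\delta_{ip},\qquad S(\nu_p,\nu_q)=-S_p\delta_{pq}.
\]
Let $N$ be the restriction of $-S$ to the normal bundle, viewed as an endomorphism, and let $T=\sqrt{I-N^2}$. At a given point we regard the tangent space as a subspace of the normal space through $e_i\mapsto\nu_i$.

Define $\mathcal A\xi=\sum_kA(e_k,A^\xi e_k)$. With the normal connection, $\heat H=\mathcal AH$. We claim that
\begin{equation}\label{eqN}
\begin{split}
\langle(\nabla_kN)\xi,\xi\rangle&=-2\langle T\xi,A^\xi e_k\rangle,\\
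\bigl\langle\bigl(\heat N\bigr)\xi,\xi\bigr\rangle&=2\langle N\xi,\mathcal A\xi\rangle+2\sum_k\langle NA^\xi e_k,A^\xi e_k\rangle .
\end{split}
\end{equation}
Indeed, take $\xi$ parallel at the point. Its ambient derivatives along $e_k$ and in time are $-A^\xi e_k$ and $-Z$, where $Z=\sum_i\langle\nabla_iH,\xi\rangle e_i$. So $-S(\xi,\xi)$ has gradient $2S(A^\xi e_k,\xi)$ and time derivative $2S(Z,\xi)$. By the Codazzi equation, its Laplacian is
\[
2S(Z,\xi)+2S(\mathcal A\xi,\xi)-2\sum_kS(A^\xi e_k,A^\xi e_k).
\]
This proves \eqref{eqN}.

The mean curvature estimate rests on the following algebraic fact.

\begin{lem}\label{alg}
Let $N$ be a symmetric endomorphism of $\R^m$ with spectrum in $(-1,1]$, let $T=\sqrt{I-N^2}$, and let $V\in\R^m$. Let $\mu_1\le\mu_2$ be the two lowest eigenvalues of $M=N-V\otimes V$, with orthonormal eigenvectors $\xi_1,\xi_2$, and put $V_a=\langle V,\xi_a\rangle$. Suppose $\mu_1+\mu_2>0$. Then the quadratic form
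\[
B=\langle(N-\mu_2)u_1,u_1\rangle+\langle(N-\mu_1)u_2,u_2\rangle+p_1^2+p_2^2
\]
in $(u_1,u_2,p_1,p_2)\in\R^{2m+2}$ is nonnegative on the kernel of
\[
\ell=\langle T\xi_1,u_1\rangle+\langle T\xi_2,u_2\rangle+V_1p_1+V_2p_2 .
\]
\end{lem}

\begin{proof}
Since $N\ge M$, the form $B$ has at most one negative eigenvalue. It is therefore enough to find $z$ with $B(z,\cdot)=\ell$ and $B(z,z)<0$.

Let $d=\mu_2-\mu_1$, and assume first that $dV_1V_2\neq0$. The vector $\eta=V_2\xi_1-V_1\xi_2$ is orthogonal to $V$, so $N\eta=\mu_1V_2\xi_1-\mu_2V_1\xi_2$. Hence
\[
(N-\mu_2)\eta=-dV_2\xi_1,\qquad (N-\mu_1)\eta=-dV_1\xi_2 .
\]
As $T$ commutes with $N$, the vector
\[
z=\Bigl(-\frac{T\eta}{dV_2},-\frac{T\eta}{dV_1},V_1,V_2\Bigr)
\]
satisfies $B(z,\cdot)=\ell$. From $T^2=I-N^2$ and $N\xi_a=\mu_a\xi_a+V_aV$ we compute
\[
\langle T^2\eta,\xi_1\rangle=V_2(1-\mu_1^2+dV_1^2),\qquad
\langle T^2\eta,\xi_2\rangle=-V_1(1-\mu_2^2-dV_2^2).
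\]
It follows that $B(z,z)=\ell(z)=(\mu_1^2-\mu_2^2)/d=-(\mu_1+\mu_2)<0$.

If $dV_1V_2=0$, replace $M$ by $(1-\epsilon)(M-\epsilon^2\xi_1\otimes\xi_1)$ and $V$ by $\sqrt{1-\epsilon}\,(V+\epsilon^2\xi_1+\epsilon^2\xi_2)$. Then $N$ becomes $(1-\epsilon)N+O(\epsilon^2)$, and the first case applies for small $\epsilon>0$. If $\ell\ne0$, the kernels converge as $\epsilon\to0$ and we are done. If $\ell=0$, then $V_a=0$ and $T\xi_a=0$. In that case $\mu_1=\mu_2=1$ and $B\ge0$.
\end{proof}

\begin{pro}\label{proH}
Suppose $\alpha>0$. As long as \eqref{pde} has a smooth solution, the sum of the two lowest eigenvalues of
\[
N-\frac{2\alpha}n\,t\,H\otimes H
\]
is at least $\alpha$. In particular $S_1+S_2\ge\alpha$, and \eqref{mainH} holds.
\end{pro}

\begin{proof}
Fix $0<\beta<\alpha$, and let $V=\sqrt{2\beta t/n}\,H$ and $M=N-V\otimes V$. Work on a compact time interval, with $\epsilon>0$ so small that $\epsilon(1+t)<\alpha-\beta$ there. Suppose $\mu_1+\mu_2+\epsilon(1+t)$ reaches the value $\alpha$ for the first time at some point. At this point $t>0$ and $\mu_1+\mu_2>\beta$.

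Extend $\xi_1,\xi_2$ by parallel transport, first radially and then in time. The function $\phi=\sum_a\langle M\xi_a,\xi_a\rangle$ is at least $\mu_1+\mu_2$, with equality at the point. Hence $\nabla\phi=0$ and $\heat\phi\le-\epsilon$ there.

Let
\[
z_k=\bigl(A^{\xi_1}e_k,\,A^{\xi_2}e_k,\,\langle\nabla_kV,\xi_1\rangle,\,\langle\nabla_kV,\xi_2\rangle\bigr).
\]
By \eqref{eqN}, $\ell(z_k)=-\frac12\nabla_k\phi=0$. Using \eqref{eqN} again, with $\heat H=\mathcal AH$, we obtain
\begin{align*}
\heat\phi&=\sum_a\Bigl(2\mu_a|A^{\xi_a}|^2-\frac{2\beta}n\langle H,\xi_a\rangle^2\Bigr)\\
&\qquad+2\sum_{a,k}\Bigl(\langle NA^{\xi_a}e_k,A^{\xi_a}e_k\rangle+\langle\nabla_kV,\xi_a\rangle^2\Bigr)\\
&=2\sum_kB(z_k,z_k)+2\sum_a\Bigl((\mu_1+\mu_2)|A^{\xi_a}|^2-\frac\beta n\langle H,\xi_a\rangle^2\Bigr).
\end{align*}
This is nonnegative by Lemma \ref{alg} and $\langle H,\xi\rangle^2\le n|A^\xi|^2$, a contradiction. Letting $\epsilon\to0$ and then $\beta\to\alpha$ proves the first assertion.

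Finally, take the trace over a two-plane containing $H$ and $\nu_1$. This gives $\alpha\le S_1+1-\frac{2\alpha}nt|H|^2$, which is \eqref{mainH}.
\end{proof}

We turn to the second fundamental form. Put $K=2^n/\alpha$. By \eqref{mainH},
\begin{equation}\label{vH}
v^2\le K,\qquad t|H|^2v^2\le nK/2 .
\end{equation}
Let
\[
U=\sqrt{|A|^2+|H|^2},\qquad \sigma=\sum_pT_p^2=m-|N|^2,
\]
and
\[
b^2=\sum_kh_{11k}^2+\sum_{p,j\ge2}\sum_kh_{pjk}^2 .
\]

\begin{lem}\label{steep}
There are $\delta,\epsilon_0\in(0,\frac12)$, depending only on $n$ and $m$, with the following property. Where $\lambda_1\ge1\ge\lambda_1\lambda_2$ and $|H|<\epsilon_0|A|$,
\begin{align}
\heat\ln U&\le|A|^2+(1-2\delta)|\nabla\ln U|^2+Cb^2,\label{s1}\\
\heat\ln v&\le-|A|^2-|\nabla\ln v|^2+C|A|b,\label{s2}\\
\heat\sigma^{3/4}&\le-cv^{1/2}b^2+Cv^{-3/2}|A|^2,\qquad|\nabla\sigma^{3/4}|\le Cb.\label{s3}
\end{align}
\end{lem}

\begin{proof}
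Keep only the components $h_{1jk}$ with $j,k\ge2$ and $h_{p11}$ with $p\ge2$. This changes $A$ by at most $\sqrt2\,b$, and the resulting shape operators commute. Hence $|R^\perp|\le C|A|b$, and \eqref{s2} follows from \eqref{logvE}.

Let $G=|\nabla A|^2+|\nabla H|^2$. The evolution equations of $|A|^2$ and $|H|^2$ (see \cite[\S3]{stw}) give
\[
\heat U^2\le-2G+2|A|^2U^2+2|R^\perp|^2 .
\]
So \eqref{s1} follows from the refined Kato inequality $G\ge(1+2\delta)|\nabla U|^2$, which we now prove.

Suppose $|\nabla|A||^2=G\ne0$. Then $\nabla H=0$ and $\nabla A=\zeta\otimes A$ for a covector $\zeta\ne0$. Since $\nabla A$ is totally symmetric, $A=\zeta\otimes\zeta\otimes\nu$ with $\nu\ne0$. This contradicts $\nabla H=0$. The argument is purely algebraic, so homogeneity and compactness give $G\ge(1+3\delta)|\nabla|A||^2$ for some $\delta>0$. As $|\nabla U|\le|\nabla|A||+\epsilon_0\sqrt G$, it remains to take $\epsilon_0$ small.

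For \eqref{s3}, note that $\sigma$ is comparable to $v^{-2}$. Also $|S_1+1|\le\sigma$, and $|S_p-1|\le\sigma$ for $p\ge2$. By \eqref{eqN}, $|\nabla N|^2\le C\sigma|A|^2$ and $\nabla_k\sigma=4\sum_iS_iT_ih_{iik}$. Thus $|\nabla\sigma|^2\le16\sigma b^2$, and
\[
\heat\sigma=-4\sum_{p,j,k}S_p(S_p+S_j)h_{pjk}^2+2|\nabla N|^2\le-8b^2+C\sigma|A|^2 .
\]
Therefore $\heat\sigma^{3/4}\le\sigma^{-1/4}(-6b^2+3b^2+C\sigma|A|^2)$.
\end{proof}

Now define
\[
\Psi(s)=s-e^{-s/4}+\frac{\delta}{8K}e^{2s},\qquad
F=\sqrt t\,U\exp\bigl(\Psi(\ln v)+\sigma^{3/4}\bigr).
\]
By \eqref{vH}, $c\,t|A|^2v^2\le F^2\le C\,t|A|^2v^2$.

\begin{pro}\label{proA}
There is $v_*=v_*(n,m)$ with the following property. If $\alpha>0$ and the maximum of $F$ over a time interval $[0,T]$ is attained where $v\ge v_*$, then $\max F^2\le CK$.
\end{pro}

\begin{proof}
If $|H|\ge\epsilon_0|A|$ at the maximum point, the claim follows from \eqref{vH}. Otherwise Lemma \ref{steep} applies, provided $v_*$ is large. Write $\Psi'(\ln v)=1+\theta$. For large $v_*$,
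\[
\theta=\frac14v^{-1/4}+\frac{\delta v^2}{4K}\le\frac\delta2,\qquad\Psi''(\ln v)\ge-\theta .
\]
Hence \eqref{s2} gives
\[
\heat\Psi(\ln v)\le-(1+\theta)|A|^2-|\nabla\ln v|^2+C|A|b .
\]
At the maximum, $\nabla\ln U=-(1+\theta)\nabla\ln v-\nabla\sigma^{3/4}$. Since $(1-\delta)(1+\theta)^2\le1$, this implies
\[
(1-2\delta)|\nabla\ln U|^2\le|\nabla\ln v|^2+Cb^2 .
\]
Adding \eqref{s1} and \eqref{s3}, we find for large $v_*$ that
\begin{align*}
0\le\heat\ln F&\le\frac1{2t}-\theta|A|^2+C|A|b+(C-cv^{1/2})b^2+Cv^{-3/2}|A|^2\\
&\le\frac1{2t}-(\theta-Cv^{-1/2})|A|^2\le\frac1{2t}-\frac{\delta v^2}{4K}|A|^2 .\qedhere
\end{align*}
\end{proof}

\section{Minimal graphs with bounded $v|A|$}

Besides the basic theory of stationary varifolds and Allard's theorems \cite{si}, we use four results.

\begin{itemize}
\item[(a)] \cite[Theorem 1.3]{djx} Suppose an entire minimal graph with $\lambda_1\lambda_2\le1$ is not flat. Then $n\ge8$. Each tangent cone at infinity has multiplicity one and a singular set of dimension at most $n-7$. It is also quasi-cylindrical, which implies that, up to a null set, it lies over an $(n-1)$-rectifiable subset of $\R^n$.
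\item[(b)] \cite[Theorem A]{il} If the supports of two stationary integral $k$-varifolds in $\R^{k+1}$ meet in an $\mathcal H^{k-2}$-null set, they are disjoint.
\item[(c)] \cite{zhu} Consider a stationary integral $k$-varifold in $S^{k+1}$ which is not totally geodesic, with orientable regular part and $\mathcal H^{k-1}$-null singular set. Then the infimum of the first Dirichlet eigenvalues of $-\Delta-|A|^2$, over compact domains in the regular part, is at most $-k$.
\item[(d)] \cite[Corollary 3.11]{al} Suppose stationary integral varifolds converge in a ball to a plane through its center with multiplicity $Q$. Then, in a smaller cylinder, they agree with graphs of $Q$-valued $1$-Lipschitz functions, except over subsets of the plane whose measure tends to $0$.
\end{itemize}

\begin{pro}\label{bern}
Let $\Omega\subset\R^n$ be open and connected, and let $f:\Omega\to\R^m$ be smooth and area non-increasing, with minimal graph $\Sigma$. Suppose $v|A|$ is bounded and $v\to\infty$ at every point of $\partial\Omega$. Then $\Omega=\R^n$ and $f$ is affine.
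\end{pro}

\begin{proof}
Call an $n$-plane {\it vertical} if it is the product of a hyperplane in $\R^n$ and a line in $\R^m$. Since $\lambda_2\le1/\lambda_1$, any limit of tangent planes along which $v\to\infty$ is vertical. We also recall that a stationary varifold is invariant under translation by any constant vector which is tangent to it almost everywhere.

By \eqref{logv}, $|\nabla\ln v|$ is bounded. Thus $v$ is bounded on paths of finite length, and $\Sigma$ is complete. In Steps 1 and 2 we assume $\Omega\ne\R^n$ and derive a contradiction.

\smallskip
{\it Step 1. The domain and the tangent cone.}
Let $x_j\to x_0\in\partial\Omega$. On intrinsic balls of any fixed radius about $(x_j,f(x_j))$, we have $v\to\infty$ and $|A|\to0$. After translation in $\R^m$, these balls subconverge to balls in a vertical plane. So $\partial\Omega$ contains a hyperplane through $x_0$. Since $\Omega$ is connected, it lies on one side of each such hyperplane, and they are all parallel. We may thus write $\Omega=(0,d)\times\R^{n-1}$ with $d\le\infty$, and $x=(x_1,x')$.

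On $\Omega$ consider the vector field
\[
Y=v\,g^{-1}Df^T\frac{f}{\sqrt{1+|f|^2}} .
\]
The singular values $v\lambda_i/(1+\lambda_i^2)$ of $vg^{-1}Df^T$ are bounded, so $|Y|\le C$. By minimality and convexity,
\[
\operatorname{div}Y=v\,\Delta_\Sigma\sqrt{1+|y|^2}\ge0,
\]
and $\operatorname{div}Y\ge cv|\nabla y|^2$ where $|y|\le1$. Moreover $v\le v|\nabla y|^2+C$. The divergence theorem on $\Omega\cap\{|x|<1\}$ now bounds the volume of $\Sigma$ in the unit ball. The same applies to each dilation of $\Sigma$, so $\operatorname{vol}(\Sigma\cap B_R)\le CR^n$. As $\Sigma$ is complete with bounded curvature, it is proper. In particular $|f|\to\infty$ as $x_1\to0$.

Let dilations $\Sigma^j=\operatorname{graph}f_j$ converge to a tangent cone at infinity. This stationary cone lies in $\{x_1\ge0\}$, and hence in $\{x_1=0\}$. Its tangent planes are therefore vertical and contain the $x'$-directions. So the cone is the product of $\R^{n-1}$ with finitely many rays in $\R^m$. Let these have unit directions $b_i$ and multiplicities $Q_i$, and put $Q=\sum Q_i$.

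The density of the cone is $Q/2$. If $Q\le2$, the monotonicity formula shows that $\Sigma$ is a plane, which contradicts $\Omega\ne\R^n$. Thus $Q\ge3$.

\smallskip
{\it Step 2. A flux computation.}
Apply (d) near each point $(0,b_i)$, with coordinates $(x',\langle y,b_i\rangle)$ on the limit plane. By varifold convergence, we may enlarge the exceptional sets so that, over their complements, the tangent planes converge uniformly to the limit plane.

By Fubini's theorem, there are $s_j\to1$, a fixed ball $B'\subset\R^{n-1}$ and compact sets $G_j\subset B'$ with $|B'\setminus G_j|\to0$, such that $G_j\times\{s_j\}$ avoids all the exceptional sets. Order the $x_1$-coordinates of the $Q$ values over $(x',s_j)$. This gives $1$-Lipschitz functions $q_1\le\dots\le q_Q$ on $B'$. After a truncation which does not change them on $G_j$, their graphs lie in the domain of $f_j$ and they tend to $0$ uniformly.

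Fix $x'\in G_j$, and consider the convex set
\[
\{y:\ |y|\le2,\ \langle y,b_i\rangle\le s_j\text{ for all }i\}.
\]
The curve $x_1\mapsto f_j(x_1,x')$ starts outside this set. Since $\Sigma^j$ converges locally in Hausdorff distance, for $x_1<1$ the curve meets its boundary exactly at $q_1<\dots<q_Q$.

At such a point, for the relevant $i$, we have $f_j\to b_i$, $\lambda_1\to\infty$ and $\lambda_2\to0$. With a suitable choice of signs, $a_{n+1}\to b_i$ and $a_1=\pm\partial_1+o(1)$. It follows that the field $Y_j$ associated with $f_j$ satisfies
\[
Y_j=\pm\frac{\partial_1}{\sqrt2}+o(1),\qquad\text{while}\quad \partial_1\langle f_j,b_i\rangle=\lambda_1(\pm1+o(1)),
\]
with the same sign. So all the crossings are transversal. The curve leaves the set at $q_2$, where the sign is $+$, and returns at $q_3$, where it is $-$. The divergence theorem gives
\[
0\le\int_{\{x'\in B',\ q_2<x_1<q_3\}}\operatorname{div}Y_j=-\sqrt2\,|B'|+o(1).
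\]
This contradiction shows that $\Omega=\R^n$.

\smallskip
{\it Step 3. Tangent cones of the entire graph.}
Suppose $\Sigma$ is not flat, so that (a) applies. Let $\mathcal C$ be a component of the regular part of a tangent cone at infinity. Its tangent planes are vertical, so it is locally the product of a hypersurface of $\R^n$ and a curve in $\R^m$. By minimality the curve is straight. As $\mathcal C$ is a connected cone, there is a line $l\subset\R^m$ through the origin which is everywhere tangent to $\mathcal C$, with $\mathcal C\subset\R^n\times l$.

Cutting off the singular set shows that $\mathcal C$ is itself stationary. Hence $\overline{\mathcal C}=Z\times l$, where $Z$ is a stationary hypercone in $\R^n$. If there were a second component, with hypercone $Z'$, then $(Z\cap Z')\times\{0\}$ would be a nonempty subset of the singular set. This contradicts (a) and (b).

So the regular part is connected. It is not flat, since otherwise $\Sigma$ would have density one at infinity. By Allard's theorem the convergence is smooth along $\mathcal C$. In particular $\mathcal C$ is orientable.

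\smallskip
{\it Step 4. The decay of $w=1/v$.}
By Allard's theorem and compactness, there is $\epsilon>0$ with the following property. For each large $R$ there is a point $X(R)\in\Sigma\cap\partial B_R$ such that $\Sigma\cap B_{\epsilon R}(X(R))$ is a single graph over a plane, with small slope and $|A|\le(\epsilon R)^{-1}$. Put $\omega(R)=w(X(R))$.

By \eqref{logvE}, $\Delta w+(|A|^2-E)w=0$. Suppose $\Sigma/R_j$ converges to a cone. Since $\mathcal C$ is a hypersurface, $R^\perp\to0$ along it, and so $E\to0$. By the Harnack inequality and Step 3, the functions $w(R_j\,\cdot)/\omega(R_j)$ subconverge on $\mathcal C$ to a positive solution of
\[
\Delta w_\infty+|A|^2w_\infty=0 .
\]
Apply the hypothesis that $|A|/w$ is bounded near a point of $\mathcal C$ with $A\ne0$. As the sequence $R_j$ was arbitrary, we get $\liminf_{R\to\infty}R\,\omega(R)>0$.

We can therefore choose $R_j\ge j$ with $R_j\omega(R_j)\le2\inf_{R\ge j}R\,\omega(R)$. Then $\omega(sR_j)\ge\omega(R_j)/(2s)$ for $s\ge1$. The limits of $X(sR_j)/(sR_j)$ lie in a fixed compact subset of the regular part of the link. By the Harnack inequality, $s\,w_\infty(s\vartheta)$ is thus bounded below by a positive constant for $s\ge1$ and $\vartheta$ in any compact subset of the regular part.

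By (c), there is a smooth compact domain $\mathcal D$ in the regular part of the link with a Dirichlet eigenfunction $\phi>0$ such that $\Delta\phi+|A|^2\phi=\beta\phi$ and $\beta\ge n-2$. Set
\[
W(r)=e^r\int_{\mathcal D}\phi(\vartheta)\,w_\infty(e^r\vartheta)\,d\vartheta,\qquad r\ge0 .
\]
Then $W\ge c_0>0$. Green's formula, in which the boundary term has a favorable sign, gives
\[
W''+(n-4)W'+(\beta-n+3)W\le0 .
\]
Hence $(W'+(n-4)W)'\le-c_0$. Since $n\ge8$, it follows that $W'\to-\infty$, which is impossible.
\end{proof}

\section{Proof of Theorems}

\subsection{Proof of Theorem \ref{thm1}}
Let $[0,T)$ be the maximal interval of existence for \eqref{pde}. If the metric of $\Sigma_2$ is multiplied by $1-\epsilon$, then $f$ becomes area decreasing, and it stays so by Proposition \ref{proH}. On compact subintervals of $[0,T)$, the solution depends continuously on $\epsilon$. Thus each $f_t$ is area non-increasing.

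Proposition \ref{soft} bounds $v$ and $t|A|^2$. The higher derivatives are then bounded as well, and $T=\infty$.

Let $I(t)=\int_{\Sigma_1}|D^2f_t|^2$. Differentiating \eqref{pde} twice and integrating by parts gives
\[
I'\le-c\int_{\Sigma_1}|D^3f_t|^2+C\sup|D^2f_t|^2\,I,
\]
with constants depending on $f$. The flat bundles $f_t^*T\Sigma_2$ are identified by parallel transport in $t$. Being a covariant derivative, $D^2f_t$ is $L^2$-orthogonal to all parallel sections. The Poincar\'e inequality therefore gives $I\le C\int|D^3f_t|^2$.

Since $\sup|D^2f_t|^2\le C/t$, the integral $I$ decays exponentially. By interpolation, so do $\partial_tf_t$ and all $D^kf_t$ with $k\ge2$. Hence $f_t$ converges exponentially to a map with $D^2f_\infty=0$. \qed

\subsection{Proof of Theorem \ref{thm2} and Corollary \ref{cor1}}
Proposition \ref{proH} gives \eqref{mainH}, and with it the bound for $t|H|^2$.

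We claim that $F^2\le CK$. Otherwise there is a sequence of flows and compact time intervals with $\max F^2/K\to\infty$. By Proposition \ref{proA}, $v\le v_*$ at the maximum points. Lift to Euclidean space, move these points to the origin, and rescale so that $U=1$ there. The corresponding times $t_j$ satisfy $t_j/K_j\to\infty$.

On $[t_j/2,t_j]$ we have $v|A|\le C$. So at time $t_j$ all derivatives of $A$ are bounded, and $H\to0$ uniformly by \eqref{vH}. Moreover
\[
|D(1/v)|\le|\nabla\ln v|\le Cv|A|\le C,
\]
so the functions $1/v$ subconverge locally uniformly on $\R^n$. Let $\Omega$ be the component containing the origin of the set where the limit is positive. On $\Omega$ the maps subconverge smoothly. The limit satisfies the hypotheses of Proposition \ref{bern} and has $|A|=1$ at the origin, a contradiction.

Thus $t|A|^2\le C/\alpha$, which proves \eqref{mainA} when $\alpha\le1$.

If $\alpha>1$, then $\lambda_1^2\le2/\alpha-1\le1$, and $\sqrt t\,|D^2f|+t|D^3f|\le C$. Differentiating \eqref{pde} once gives a linear parabolic system for $Df$. Its coefficients obey scale invariant H\"older bounds on parabolic cylinders of radius $\sqrt t/2$. The interior Schauder estimate gives $t|D^2f|^2\le C\sup|Df|^2\le C(2/\alpha-1)$. This completes the proof of \eqref{mainA}.

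Next let $f:\R^n\to\R^m$ be as in Corollary \ref{cor1}. Choose smooth, odd, periodic, $1$-Lipschitz maps $\rho_j:\R^n\to\R^n$ which equal the identity on $[-j,j]^n$. Then $f\circ\rho_j$ is defined on a flat torus, and its singular values are at most the corresponding ones of $f$. The flows of these maps satisfy our estimates uniformly in $j$. In particular their speed is at most $C/\sqrt t$. A subsequence converges to the required solution, which proves the corollary.

For the lower bound, put $L^2=2/\alpha_0-1$ and apply this construction to the real function $f=L\sqrt{1+|x|^2}$. Suppose $t|H|^2\le\gamma$ for all flows with $\alpha\ge\alpha_0$. The solution is even, so $|\partial_tf|=|H|$ at $x=0$. Hence $f_t(0)\le L+2\sqrt{\gamma t}$.

On the other hand, let $r=|x|$. The function $u=L\sqrt{1+r^2+2(n-1)t}$ satisfies $u_t=(n-1)u_r/r$ and $u_{rr}\ge0$, so it is a subsolution of \eqref{pde}. The difference $u-f_t$ is bounded on finite time intervals, and the maximum principle gives $f_t(0)\ge L\sqrt{2(n-1)t}$. Letting $t\to\infty$ yields $\gamma\ge(n-1)L^2/2$. \qed

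\subsection{Proof of Theorem \ref{thm3}}
We construct the inverse map $u$. It is a diffeomorphism with Jacobian in $[1/\Lambda,1]$, so it evolves for all time by Theorem \ref{thm1}. We show that the Jacobian of $u_t$ becomes negative somewhere. As $u_t$ has degree one, it is then not injective, which proves the theorem.

The map $u$ twists a thin annulus many times. There the graph moves like a product of two circles of different radii, and the smaller circle collapses first.

\smallskip
{\it Step 1. The initial maps.}
For $(x,y)\in\mathbb C^2$ put
\[
R=|x|^2+|y|^2,\qquad h=|x|^2-|y|^2,\qquad\zeta=2\bar xy .
\]
Then $X=(\zeta,h)\in\R^3$ is the Hopf map, and $|X|=R$. Fix $R_0=1+4T$ and a smooth function $h_0$ such that
\[
0\le h_0'\le\frac{\Lambda-1}{\Lambda+1},\qquad h_0=0\text{ on }[0,1],\qquad h_0=1\text{ on }[R_0,\infty).
\]
For large $k$, let $\psi_0$ be smooth and nondecreasing, equal to $0$ on $[0,R_0]$ and to $2k$ on $[R_0+1/k,\infty)$. The surface $\{h=h_0(R),\ \arg\zeta=\psi_0(R)\}$ is the graph of a rotationally equivariant diffeomorphism $u_0$ of $\mathbb C$. Its Jacobian is $(1-h_0')/(1+h_0')\in[1/\Lambda,1]$.

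Choose a smooth $\eta$ with $0\le\eta'\le1$, $\eta=1$ on $[0,\frac12]$ and $\eta(r)=r$ for $r\ge2$. For large $j$, replace $h_0(R)$ by $h_0(R)\eta(R/j)$. The new map is complex linear outside a disc. So it defines a diffeomorphism between two large flat tori, again with Jacobian in $[1/\Lambda,1]$. Assume, for a contradiction, that the Jacobians remain nonnegative along all these flows.

For fixed $k$, the derivatives of the initial maps are bounded independently of $j$. By the usual short time estimates and Theorem \ref{thm1}, the same holds for all time. As $j\to\infty$ we obtain an entire solution $u_t$ starting from $u_0$, with bounded derivatives and Jacobian in $[0,1]$.

Such a solution is unique, because the difference $e$ of two of them satisfies $\partial_t|e|^2\le g^{ij}D_iD_j|e|^2+C|e|^2$. Hence $u_t$ is equivariant. The bounds on the Jacobian say that $|y|$ and $h$ are nondecreasing functions of $R$. In particular $h\ge0$.

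We also have $Du_t(0)\ne0$. Indeed, suppose $Du_{t_1}(0)=0$. The map $u_{t_1}$ is real analytic \cite{fr} and nonconstant. So the parabolic Taylor series at $(0,t_1)$ has a leading term, which is an equivariant caloric polynomial of degree $2l+1\ge3$. At $t=t_1-1$ it is a multiple of $x\,L^{(1)}_l(|x|^2/4)$, where $L^{(1)}_l$ is the Laguerre polynomial. This polynomial has a positive zero, which contradicts the monotonicity of $|y|$.

\smallskip
{\it Step 2. The reduced equations.}
We can now write $\zeta=e^{\ell+i\psi}$ for $R>0$, where $\psi(R,t)$ is smooth up to $R=0$ and $\ell$ is strictly increasing in $R$. Let $s$ be the arclength of the curve $X$ in $\R^3$.

On invariant functions, $|\nabla\phi|^2=4R\phi_s^2$ and $\Delta\phi=4(R\phi_s)_s$. Since $X$ is quadratic, $\heat X=-\operatorname{tr}_{\Sigma_t}D^2X=-4R_sX_s$. Therefore $\LL X=0$, where $\LL=\frac d{dt}-4R\,\partial_s^2$. This is the Gibbons--Hawking reduction used by Lotay and Oliveira \cite{lo}. It gives
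\begin{equation}\label{red}
\begin{aligned}
\LL h&=0,&\LL R&=-4(1-R_s^2),\\
\LL\ell&=4R(\ell_s^2-\psi_s^2),\qquad&\LL\psi&=8R\,\ell_s\psi_s .
\end{aligned}
\end{equation}
At $R=0$ the last equation becomes $\psi_t=8\psi_R$.

On finite time intervals $u_t-u_0$ is bounded. So $h=O(\sqrt R)$ and $\psi\to2k$ as $R\to\infty$. The maximum principle for $h-\epsilon(R+4t)$ gives $h\le1$.

The function $\psi(R_1,t)-\psi(R_2,t)-\epsilon t$ cannot have a positive maximum on $0\le R_1\le R_2\le\infty$, since at such a point $\psi_t(R_1)\le0\le\psi_t(R_2)$. Thus $\psi$ is nondecreasing in $R$, and
\begin{equation}\label{mono}
\psi\ge0,\qquad\ell_s\psi_s\ge0 .
\end{equation}
From now on $0\le t<T$ and $\tau=\ln\frac T{T-t}$. Constants may depend on $T$, but not on $k$.

\smallskip
{\it Step 3. The location of the twist.}
Let $\Gamma:(-\infty,1)\to[0,\infty)$ be smooth and nondecreasing, with $\Gamma=0$ on $(-\infty,\frac12]$ and $\Gamma(\beta)=-\ln(1-\beta)$ near $1$. Then
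\[
(1-\beta)\Gamma'\le C,\qquad\Gamma'+|\Gamma''|\le C(1+\Gamma'^2).
\]
For $1/k<\epsilon\le1/4$ define
\[
\beta_1=\frac{R-h}{4(T-t)},\quad
\beta_2=1-\frac{1-h}{2\epsilon}+\frac{R+4t}{4R_0},\quad
\beta_3=\frac32-\frac{R+4t-R_0}{2\epsilon}.
\]
We claim that, on the respective sets $\{\beta_i<1\}$,
\begin{equation}\label{bar}
\begin{gathered}
\psi\le C\tau+\Gamma(\beta_1),\qquad\psi\le C_\epsilon\tau+\Gamma(\beta_2),\\
2k-\psi\le C_\epsilon\tau+\Gamma(\beta_3).
\end{gathered}
\end{equation}
These inequalities hold at $t=0$. We prove them in order, with $C_\epsilon\ge C$.

If one of them fails, the difference of its two sides attains a positive maximum on some time interval $[0,t_1]$. The equation for $\psi$ excludes $R=0$ and $\beta_i\le\frac12$ at the maximum point. So $\frac12<\beta_i<1$ and $\Gamma'\partial_s\beta_i=\pm\psi_s$ there.

In each case $R-h\ge2(T-t)$ at this point. For $i=1$ this is the inequality $\beta_1\ge\frac12$. For $i=2$ it follows from the first inequality in \eqref{bar}, and for $i=3$ from $h\le1$. Since $|\zeta|^2=R^2-h^2$,
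\[
R(\ell_s^2+\psi_s^2)\le\frac R{|\zeta|^2}\le\frac1{2(T-t)} .
\]
We also have
\[
R(\partial_s\beta_i)^2\le\frac{C'}{T-t},\qquad
\LL\beta_i\ge-\frac{1-\beta_i}{T-t}-8R(\partial_s\beta_i)^2,
\]
where $C'$ depends on $\epsilon$ only for $i=2,3$. The second inequality follows from \eqref{red}. For the first, use $|\nabla\beta_1|\le|y|/(T-t)$ when $i=1$, and the boundedness of $R$ on $\{\frac12<\beta_i<1\}$ when $i=2,3$. Combining these estimates,
\[
\LL\bigl(\pm\psi-\Gamma(\beta_i)\bigr)=\pm8R\ell_s\psi_s-\Gamma'\LL\beta_i+4R\Gamma''(\partial_s\beta_i)^2\le\frac{C''}{T-t}.
\]
This is a contradiction once the constant in \eqref{bar} exceeds $C''$, and the claim is proved.

We draw two consequences. First, the second inequality with $\epsilon=\frac14$ gives
\begin{equation}\label{twist}
0\le\psi\le C\tau\qquad\text{for }R\le\tfrac12 .
\end{equation}
Second, let $\epsilon$ be small and $t=T-\epsilon$, and take $k>\max(1/\epsilon,C_\epsilon\tau)$. At a point where $\psi=k$, both $\beta_2$ and $\beta_3$ exceed $\frac12$. This gives $R<1+6\epsilon$ and $h>1-2\epsilon$, so $2|y|^2=R-h<8\epsilon$. By the monotonicity of $|y|$,
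\begin{equation}\label{small}
|y|^2\le4\epsilon\qquad\text{at }R=\tfrac14,\ t=T-\epsilon .
\end{equation}

\smallskip
{\it Step 4. The inner disc does not collapse.}
Fix $t_1<T$ and let $M=1+C\tau(t_1)$, with $C$ as in \eqref{twist}. On $\{R\le\frac12,\ t\le t_1\}$, let $\Xi=\ell-(M-\psi)^2$. By \eqref{red} and \eqref{mono},
\[
\LL\Xi\ge4R(\ell_s^2+\psi_s^2)\ge\frac{4R\,\Xi_s^2}{5M^2}.
\]
So $W=\exp(\Xi/(5M^2))$ satisfies $\LL W\ge0$. It has positive derivative in $R$, and $W\ge R/2$ at $t=0$.

The function $\frac12e^{-16t}R(1-R)$ is a subsolution. It vanishes at $R=0$, and its $R$-derivative vanishes at $R=\frac12$. By the maximum principle it stays below $W$. Since $t_1$ was arbitrary,
\begin{equation}\label{rough}
-C(1+\tau)^2\le\ell\le0\qquad\text{for }\tfrac18\le R\le\tfrac38 .
\end{equation}

Now let $\Xi_j=\ell+j\psi$ for $j=1,2$. By \eqref{red} and \eqref{mono}, $|\LL\Xi_j|\le4R(\partial_s\Xi_j)^2$. Hence the four functions $e^{\pm\Xi_j}$ are subsolutions. On $\frac18\le R\le\frac38$ they are at most $e^{C(1+\tau)^2}$, by \eqref{twist} and \eqref{rough}. We compare them there with
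\[
P=\sum_{p=1}^\infty e^{-p/16-6p^2(T-t)}\cosh\bigl(p(R-\tfrac14)\bigr).
\]
Each term is a supersolution by \eqref{red}. At the two endpoints, the term with $p$ closest to $1/(192(T-t))$ shows that $P\ge c\,e^{c/(T-t)}$. This dominates $e^{C(1+\tau)^2}$ up to a constant factor. Also $P\ge c$ at $t=0$. The maximum principle therefore gives $e^{\pm\Xi_j}\le CP$.

At $R=\frac14$, the function $P$ is bounded up to time $T$. Hence $\ell=2\Xi_1-\Xi_2\ge-C$ there, and $|y|\ge|\zeta|\ge c$ for all $t<T$ and all large $k$. This contradicts \eqref{small} when $\epsilon$ is small. \qed

\end{document}
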